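\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\s}{\subseteq}
\newcommand{\idd}{\mathrm{id}}
\newcommand{\BB}{\mathbb{B}}

\begin{document}

\title[The intersection property without envelopes]{The intersection property\\without injective envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryder proved that an action of a discrete group on a unital $C^*$-algebra has the intersection property if and only if the action on an equivariantly essential extension does. We derive both implications from one short lemma on bimodules. The proof needs only the definition of essentiality, Arveson's extension theorem and multiplicative domains, and no injective envelope occurs in it. We also give a short proof of Bryder's embedding of $I_G(Z(I(A)))$ into the centre of $I_G(A)$, and show that this embedding is unique.
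\end{abstract}

\maketitle

\section{Introduction}

In 1985, Hamana \cite{Ham85} associated to each unital $C^*$-algebra $A$ with an action of a discrete group $G$ its \emph{$G$-injective envelope} $I_G(A)$, an equivariant version of the injective envelope $I(A)$ from \cite{Ham79}. Since the work of Kalantar and Kennedy on $C^*$-simplicity \cite{KK}, this has been a standard tool for deciding whether an action has the \emph{intersection property}, that is, whether $A$ detects all non-zero ideals of the reduced crossed product $A\rtimes_rG$. For commutative $A$, Kawabe \cite{Kaw} showed that the property amounts to freeness of the action on the spectrum of $I_G(A)$.

The link with $I_G(A)$ in the non-commutative case is the main theorem of Bryder's paper \cite[Theorem~3.2]{Bry}: \emph{if $B$ is any $G$-essential $C^*$-algebra extension of $A$, then the action on $A$ has the intersection property if and only if the action on $B$ has it.} Bryder's proof of the ``if'' part, which develops \cite[Lemma~7.2]{BKKO}, realizes $B$ inside $I_G(A)$, invokes rigidity, and constructs a quotient on which a certain completely positive map becomes multiplicative. His ``only if'' part rests on Hamana's embedding of $B\rtimes_rG$ into $I(A\rtimes_rG)$ \cite[Theorem~3.4]{Ham85}.

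The closest later work is that of Kennedy and Schafhauser. Adapting a notion of Pitts \cite{Pitts}, they characterize the intersection property by faithfulness of all equivariant \emph{pseudo-expectations} $A\rtimes_rG\to I_G(A)$ \cite[Theorem~6.6]{KS}. These maps correspond to equivariant conditional expectations of $I_G(A)\rtimes_rG$ onto $I_G(A)$ (see \cite[Section~8]{KKS25}), which offers a shorter passage between the two crossed products. That route still depends on the existence, the $C^*$-algebra structure and the rigidity of $I_G(A)$. Recently, Kennedy, Kroell and Sehnem \cite{KKS26} extended Bryder's theorem to partial actions, by first extending Hamana's theory to that setting.

Our purpose is to prove the theorem (Theorem~\ref{main}) with none of this theory. Extending a representation by Arveson's theorem and then exploiting multiplicative domains is an old technique here \cite{AS,KK,BKKO}. We also borrow from \cite{Bry} and \cite{KS} the idea of composing with a left inverse. What we add is the observation that \emph{the left inverse need not be equivariant and need not take values in an envelope}. An arbitrary Arveson extension will do, since all that has to be remembered of the composite is that its kernel is a $B$-bimodule (Lemma~\ref{key}). This suffices in one direction because the $B$-bimodule generated by an ideal of $A\rtimes_rG$ is already an ideal of $B\rtimes_rG$. It suffices in the other because the $B$-bimodule generated by the non-trivial group unitaries is the kernel of the canonical expectation.

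Bryder's second theorem \cite[Theorem~4.6]{Bry} is an equivariant inclusion of $C^*$-algebras
$$I_G(Z(I(A)))\s Z(I_G(A)).$$
He obtains it by building an intermediate algebra from a tensor product, using minimal projections, Choi--Effros products and a theorem on ideals in tensor products with exact $C^*$-algebras. In Theorem~\ref{centre} we show that this construction can be omitted: any equivariant unital completely positive map between the two sides that fixes $Z(I(A))$ is automatically multiplicative. We end by recovering Bryder's central criterion for the intersection property (Theorem~\ref{criterion}). No result of \cite{Bry} is assumed anywhere.

\medskip

Throughout, $G$ is an arbitrary discrete group with identity $1$. Apart from ideals, which are closed and two-sided, $C^*$-algebras are unital, and so are inclusions between them. We write $Z(A)$ for the centre of $A$ and $\BB(H)$ for the bounded operators on a Hilbert space $H$.

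\section{Preliminaries}

\subsection{Completely positive maps}
We abbreviate ``unital completely positive'' to u.c.p. The following facts can be found in \cite[Sections~1.5 and~1.6]{BO} and \cite{Pau}.

A unital complete isometry between operator systems has a u.c.p.\ inverse on its range. \emph{Arveson's theorem} says that a u.c.p.\ map from an operator system into $\BB(H)$ extends to a u.c.p.\ map on any larger operator system. Finally, let $\varphi$ be a u.c.p.\ map between $C^*$-algebras which is defined on $C$ and multiplicative on a $C^*$-subalgebra $C_0\s C$. Then $C_0$ lies in the \emph{multiplicative domain} of $\varphi$, so that
\begin{equation}\label{mult}
\varphi(axb)=\varphi(a)\varphi(x)\varphi(b),\qquad a,b\in C_0,\ x\in C.
\end{equation}

\subsection{Essential extensions}
A \emph{$G$-operator system} is an operator system on which $G$ acts by unital complete order automorphisms, and a \emph{$G$-$C^*$-algebra} is a $C^*$-algebra on which $G$ acts by $^*$-automorphisms. We write the action as $x\mapsto gx$, and call an equivariant u.c.p.\ map a \emph{$G$-map}.

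\begin{defi}[Hamana]
Let $A$ be a $G$-invariant $C^*$-subalgebra of a $G$-$C^*$-algebra $B$. We call $B$ a \emph{$G$-essential $C^*$-algebra extension} of $A$ if every $G$-map from $B$ to a $G$-operator system which is completely isometric on $A$ is completely isometric on $B$.
\end{defi}

There is a standard way to make a map equivariant, which goes back to \cite{Ham85}. Let $C$ be a $G$-$C^*$-algebra and let $\rho\colon C\to D$ be a u.c.p.\ map into a $C^*$-algebra. Let $G$ act on $\ell^\infty(G,D)$ by $(hf)(g)=f(h^{-1}g)$. Then
\begin{equation}\label{hat}
\hat\rho\colon C\to\ell^\infty(G,D),\qquad\hat\rho(x)(g)=\rho(g^{-1}x),
\end{equation}
is a $G$-map. Evaluation at $g=1$ shows that $\hat\rho$ is completely isometric on any subalgebra on which $\rho$ is.

\subsection{Reduced crossed products}
For a $G$-$C^*$-algebra $B$, the algebra $B\rtimes_rG$ is the closed linear span of the elements $b\lambda_g$, where $b\in B$, $g\in G$ and $\lambda_gb\lambda_g^*=gb$. We let $G$ act on it by conjugation with the unitaries $\lambda_g$. The canonical conditional expectation $E\colon B\rtimes_rG\to B$ is faithful and satisfies $E(b\lambda_g)=0$ for $g\neq1$. If $A\s B$ is a $G$-invariant $C^*$-subalgebra, then $A\rtimes_rG\s B\rtimes_rG$, and $E$ restricts to the canonical expectation onto $A$. See \cite[Section~4.1]{BO}.

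\begin{defi}
The action of $G$ on $B$ has the \emph{intersection property} if $\{0\}$ is the only ideal $J$ of $B\rtimes_rG$ with $J\cap B=\{0\}$.
\end{defi}

\section{Essential extensions and the intersection property}\label{sec3}

For a subset $S\s B\rtimes_rG$, let $[S]$ be the closed $B$-bimodule generated by $S$, i.e., the closed linear span of $BSB$.

\begin{lemma}\label{key}
Let $B$ be a $G$-essential $C^*$-algebra extension of $A$, and let $\theta\colon B\rtimes_rG\to N$ be a $G$-map into a $G$-operator system. If $\theta$ is completely isometric on $A$, then $[\ker\theta]\cap B=\{0\}$.
\end{lemma}

\begin{proof}
Represent $B$ faithfully on $H$. By essentiality $\theta|_B$ is completely isometric, so by Arveson's theorem its inverse extends to a u.c.p.\ map $\psi\colon N\to\BB(H)$. The composite $\psi\circ\theta$ is the identity on $B$. By \eqref{mult} it therefore vanishes on $[\ker\theta]$, and the claim follows.
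\end{proof}

\begin{theorem}\label{main}
Let $A$ be a $G$-$C^*$-algebra with a $G$-essential $C^*$-algebra extension $B$. The intersection property holds for the action on $A$ if and only if it holds for the action on $B$.
\end{theorem}

\begin{proof}
Suppose that it holds for $B$, and let $I$ be an ideal of $A\rtimes_rG$ with $I\cap A=\{0\}$. Choose a unital representation $\pi\colon A\rtimes_rG\to\BB(H)$ with kernel $I$, and extend it to a u.c.p.\ map $\theta\colon B\rtimes_rG\to\BB(H)$. By \eqref{mult}, $\theta$ is a $G$-map when $G$ acts on $\BB(H)$ by conjugation with the unitaries $\pi(\lambda_g)$. It is completely isometric on $A$ and vanishes on $I$, so Lemma~\ref{key} gives $[I]\cap B=\{0\}$. But $[I]$ is an ideal of $B\rtimes_rG$, since $\lambda_gB=B\lambda_g$ and $\lambda_gI=I=I\lambda_g$ for all $g\in G$. Hence $I\s[I]=\{0\}$.

Suppose now that it holds for $A$, and let $J$ be an ideal of $B\rtimes_rG$ with $J\cap B=\{0\}$. Then $J\cap(A\rtimes_rG)=\{0\}$, so $A\rtimes_rG$ embeds into $(B\rtimes_rG)/J$. Represent $A$ faithfully on $H$, and extend $E\colon A\rtimes_rG\to A\s\BB(H)$ to this quotient by Arveson's theorem. This gives a u.c.p.\ map $\rho\colon B\rtimes_rG\to\BB(H)$ which vanishes on $J$ and equals $E$ on $A\rtimes_rG$. The $G$-map $\hat\rho$ of \eqref{hat} is completely isometric on $A$. It vanishes on $J$ and on every $\lambda_s$ with $s\neq1$, because $\rho$ does and both sets are $G$-invariant. Thus $[\ker\hat\rho]$ contains $J$ and all $b\lambda_s$ with $b\in B$ and $s\neq1$. By continuity it contains $x-E(x)$ for every $x\in B\rtimes_rG$. For $x\in J$, Lemma~\ref{key} now gives
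$$E(x)=x-(x-E(x))\in[\ker\hat\rho]\cap B=\{0\}.$$
Since $E$ is faithful, $J=\{0\}$.
\end{proof}

\section{The centre of the equivariant injective envelope}

The remaining results are statements about injective envelopes, so we now recall what is needed of them. A $G$-$C^*$-algebra is \emph{$G$-injective} if every $G$-map into it extends along any equivariant unital complete isometry of $G$-operator systems. For trivial $G$ we say \emph{injective}. We use the following standard facts.

\begin{itemize}
\item Each $G$-$C^*$-algebra $A$ has a $G$-injective, $G$-essential $C^*$-algebra extension $I_G(A)$. It is injective, and it is \emph{$G$-rigid}: the identity is the only $G$-map $I_G(A)\to I_G(A)$ fixing $A$ pointwise. For trivial $G$ it is denoted by $I(A)$. The action on $A$ extends to $I(A)$, and $A\s I(A)\s I_G(A)$ as $G$-$C^*$-algebras. See \cite[Sections~2 and~3]{Ham85} or \cite[Section~2.2]{GU}.
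\item An injective $C^*$-algebra $D$ is an $AW^*$-algebra, and $Z(D)$ is injective. Every non-zero ideal of $D$ contains a non-zero projection. Every projection $p\in D$ is dominated by a smallest central projection $c(p)$, and $zp=0$ implies $zc(p)=0$ for $z\in Z(D)$. See \cite{Ber} and \cite[Theorem~2.4]{HP}.
\end{itemize}
Note also that, by \eqref{mult}, a conditional expectation onto a $C^*$-subalgebra maps the centre into the centre of the subalgebra.

For the rest of the paper we fix a $G$-$C^*$-algebra $A$ and put
$$D=I(A),\qquad Z=Z(D),\qquad M=I_G(A),\qquad W=I_G(Z).$$
As $M$ is $G$-essential over $A$, it is also $G$-essential over $D$. The first assertion of the next lemma is due to Hamana \cite[Proposition~6.4]{Ham85}. The device of testing identities in $M$ against the translates of one expectation onto $D$ is also used in \cite[Section~2]{KS}.

\begin{lemma}\label{detect}
We have $Z\s Z(M)$, and every non-zero $G$-invariant ideal $K$ of $Z(M)$ contains a non-zero element of $Z$.
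\end{lemma}

\begin{proof}
Since $D$ is injective, there is a conditional expectation $P\colon M\to D$. By essentiality $\hat P$ is injective, which means that for $x\in M$,
\begin{equation}\label{sep}
P(gx)=0\text{ for all }g\in G\quad\Longrightarrow\quad x=0.
\end{equation}
For $z\in Z$ and $x\in M$ we have $P(g(zx-xz))=(gz)P(gx)-P(gx)(gz)=0$. Hence $Z\s Z(M)$.

The closed linear span $L$ of $KM$ is a non-zero $G$-invariant ideal of $M$. By essentiality the quotient map $M\to M/L$ is not injective on $D$, so $L\cap D$ contains a non-zero projection $p$. An approximate unit of $K$ is one for $L$, so there is $k\in K$ with $\|p-kp\|<1$. Then $kp$ is invertible in the $C^*$-algebra $Z(M)p$. After multiplying $k$ by an element of $Z(M)$, we may thus assume that $kp=p$.

Put $h=1-k$. For each $g\in G$, the element $P(gh)$ lies in $Z$ and satisfies $P(gh)(gp)=P(g(hp))=0$. Therefore
$$P\bigl(g(hc(p))\bigr)=P(gh)\,c(gp)=0.$$
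By \eqref{sep} we get $hc(p)=0$, that is, $0\neq c(p)=kc(p)\in K\cap Z$.
\end{proof}

The next theorem contains both assertions of \cite[Theorem~4.6]{Bry}, the essential extension required there being $M$ itself. The first paragraph of its proof follows the idea of \cite[Lemma~4.1]{Bry}.

\begin{theorem}\label{centre}
There is exactly one $G$-map $\delta\colon I_G(Z(I(A)))\to Z(I_G(A))$ that fixes $Z(I(A))$ pointwise, and it is an injective $^*$-homomorphism.
\end{theorem}

\begin{proof}
Embed $M$ into $\ell^\infty(G,M)$ by $\kappa=\widehat{\idd}_M$. By $G$-injectivity there is a $G$-map $\Phi\colon\ell^\infty(G,M)\to M$ with $\Phi\circ\kappa=\idd_M$. Since $\kappa\circ\Phi$ is a conditional expectation, $\Phi$ maps central elements into $Z(M)$. As $Z$ is injective, there is also a conditional expectation $Q\colon W\to Z$. The map $\hat Q$ agrees with $\kappa$ on $Z$, and its range lies in $\ell^\infty(G,Z)$, which is central in $\ell^\infty(G,M)$ by Lemma~\ref{detect}. So $\Phi\circ\hat Q\colon W\to Z(M)$ is a $G$-map fixing $Z$.

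Now let $\delta$ be any such map. By $G$-injectivity of $W$ there is a $G$-map $\rho\colon Z(M)\to W$ fixing $Z$. Rigidity gives $\rho\circ\delta=\idd_W$, so $\delta$ is injective. The set $\{z\in Z(M)\mid\rho(z^*z)=0\}$ is a $G$-invariant ideal of the commutative algebra $Z(M)$ and meets $Z$ only in $0$. Hence $\rho$ is faithful by Lemma~\ref{detect}. For $f\in W$, the Schwarz inequality, applied to $\delta$ and to $\rho$, gives
$$y:=\delta(f^*f)-\delta(f)^*\delta(f)\geq0,\qquad\rho(y)\leq f^*f-f^*f=0.$$
So $y=0$, and $\delta$ is multiplicative by polarization.

If $\delta_1$ and $\delta_2$ are two such maps, then both they and their average are multiplicative. This forces $(\delta_1(f)-\delta_2(f))^2=0$ for all self-adjoint $f\in W$, so $\delta_1=\delta_2$.
\end{proof}

Finally we deduce \cite[Theorem~4.9]{Bry}. As in that paper, the deduction uses Kawabe's theorem \cite[Theorem~3.4]{Kaw}: if the action on a commutative $G$-$C^*$-algebra $C$ has the intersection property, then $G$ acts freely on the spectrum of $I_G(C)$.

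\begin{theorem}\label{criterion}
If the action of $G$ on $Z(I(A))$ has the intersection property, then the actions on $A$, $I(A)$ and $I_G(A)$ have it too.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} it is enough to treat $M$, and by Theorem~\ref{centre} we may assume that $W\s Z(M)$. Let $J$ be an ideal of $M\rtimes_rG$ with $J\cap M=\{0\}$. Since $M$ is injective and embeds into $(M\rtimes_rG)/J$, there is a conditional expectation $\varphi\colon M\rtimes_rG\to M$ vanishing on $J$. Applying $\varphi$ to $\lambda_gf=(gf)\lambda_g$ gives
$$(f-gf)\varphi(\lambda_g)=0,\qquad f\in W,\ g\in G.$$
Fix $g\neq1$. By Kawabe's theorem the functions $f-gf$ have no common zero on the spectrum of $W$, so the ideal they generate in $W$ contains the unit. Thus $\varphi(\lambda_g)=0$. It follows that $\varphi=E$, and faithfulness of $E$ gives $J=\{0\}$.
\end{proof}

\end{document}
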